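\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\pd}{\partial}
\newcommand{\ol}{\overline}

\begin{document}

\title{Barrier Proofs of Two Boundary Harnack Principles With Uniform Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barlow and Karl\i\ found a boundary Harnack principle in the plane whose constant is
the same for all domains in a large class. We give a short proof of it, in which the
maximum principle is applied twice with one explicit barrier. We also give a short
proof of their estimate for cones in $\bR^d$.

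\medskip
{\it Keywords: Boundary Harnack principle; Carleson estimate; Maximum principle; Barrier}

{MSC 31A05, 31B25, 60J45}
\end{abstract}

\section{Introduction}\label{intro}

Suppose that two positive harmonic functions $u,v$ on a domain $D\subset\bR^d$ vanish
on the same piece of $\pd D$. A boundary Harnack principle (BHP) is a bound
\[
\frac{u(x)/v(x)}{u(y)/v(y)}\le C_D
\]
for points $x,y\in D$ near a smaller piece of the boundary. The Lipschitz case is due to
Ancona, Dahlberg and Wu \cite{Anc,Dahl,Wu}, and rougher domains are treated in
\cite{JK,BB,Aik01}. Aikawa \cite{Aik08} showed that the BHP is equivalent to a Carleson
estimate, and De Silva and Savin \cite{DS} gave a short analytic proof for Lipschitz and
several other classes of domains. The constants in these theorems reflect the geometry of
$\pd D$.

When the boundary is a random path one needs bounds which are free of this geometry.
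In his work on loop erased random walk, Masson \cite[Proposition 3.5]{Mas} considered a
walk in $\bZ^2$ conditioned to leave a ball before it hits a set $K$ in the left
half-plane. He showed that it leaves through a fixed cone with probability bounded below,
uniformly in $K$. Other uniform estimates, for simply connected discrete domains, can
be found in \cite{Che,CW}. See also \cite{GL}, which treats the complement of a Brownian
path in $\bR^3$ and discusses the role of conformal invariance in the planar case.

Starting from Masson's estimate, Barlow and Karl\i\ obtained the following theorem. Here
$B(x,r)$ is the open Euclidean ball, $B=B(0,1)$, $\bH_\pm=\{x\in\bR^d:\pm x_1>0\}$ and
$B^+=B\cap\bH_+$.

\begin{theorem}[{\cite[Theorem 1.1]{BK}}]\label{T:main}
There is an absolute constant $C_0$ with the following property. Suppose that $d=2$ and
that $K\subset B\cap\ol\bH_-$ is a connected, relatively closed subset of $B$. Put
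$D=B\setminus K$, and write $U_0$ for the component of $D\cap B(0,\frac1{16})$ containing
$(\frac1{32},0)$. Then any two positive harmonic functions $u,v$ on $D$ which are continuous
on $\ol D$ and vanish on $K$ satisfy
\[
\frac{u(x)/v(x)}{u(y)/v(y)}<C_0\quad\text{for all }x,y\in U_0 .
\]
\end{theorem}

The proof in \cite{BK} is the only one we know of in the literature. It moves two discs until they touch $K$,
and uses Brownian loops to prove Carleson estimates near the points of contact, both for
$u$ and for the Green function. It then joins these points by a cross-cut, and bounds
the harmonic measure of the cross-cut by the Green function, using a cut-off identity from
\cite{Aik08}. Finally the Green function is compared with $v$. Sets $K$ which do not cross
a certain annulus need a separate argument.

Our proof uses no Green function, harmonic measure, Brownian motion or Riemann map.
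It involves no iteration over scales, and treats all $K$ at once. If the theorem failed,
there would be a path running out to $\pd B$ along which $u/v$ is large. Since $K$ is
connected, one side of this path is free of $K$. We push a level curve of a barrier through
the free side until it touches the path, and the maximum principle gives a contradiction at
the point of contact. This requires an upper bound on $u$, which comes from the same
barrier.

Several ingredients are borrowed. The use of a path in a superlevel set, together with a
winding number argument, is taken from the proof of the Carleson estimate in \cite{BK}.
Combining such paths with barriers goes back at least to Serrin's proof of the Harnack
inequality in the plane \cite{Ser}. The plan of first bounding $u$ and then determining the sign of
$u-Cv$ is that of \cite{DS}. A barrier with a level set separating a given point from $K$
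appears in \cite[Section 3]{BK}, for points of $\bH_+$. What is added here is to let the
path select the point, so that such a barrier controls all of $U_0$.

In Section \ref{S:cone} we reprove the second theorem of \cite{BK}, the analogue of
Masson's estimate in $\bR^d$, with a radial barrier as in Hopf's lemma \cite{Hopf}.

\smallskip
The proof of Theorem \ref{T:main} relies on three standard facts.
\begin{itemize}
\item {\it Maximum principle.} If $g$ is harmonic in a bounded open set $V$, and
$\limsup g\le c$ at each point of $\pd V$, then $g\le c$ in $V$.
\item {\it Harnack inequality.} For each compact $E\subset B^+$ there is a constant $C_E$
such that $\max_E g\le C_E\min_E g$ for all positive harmonic functions $g$ on $B^+$.
\item {\it Winding numbers.} The winding number of a closed path in the plane is constant
on any connected set which misses the path. It changes by $\pm1$ across a line segment
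which the path traverses once and does not otherwise meet.
\end{itemize}

\section{The BHP in the plane}\label{S:plane}

Let $K,D,u,v$ be as in Theorem \ref{T:main}, and identify $\bR^2$ with $\bC$. We set
$u=v=0$ on $\ol K$, which makes these functions continuous on $\ol B=\ol D\cup\ol K$.
(If $z\in\ol D\cap\ol K$, then each convex set $B\cap B(z,\varepsilon)$ meets both $D$ and
$K$, and so contains a point of $K\cap\ol D$. Thus $u$ and $v$ already vanish at $z$.)

For $0<r<1$ let $U(r)$ be the component of $B(0,r)\setminus K$ containing the half-disc
$B(0,r)\cap\bH_+$. Then $U_0=U(\frac1{16})$ and $\pd U(r)\subset K\cup\pd B(0,r)$. Let
\[
E=\{re^{i\theta}:\tfrac1{16}\le r\le\tfrac14,\ |\theta|\le\tfrac\pi3\}\subset B^+ .
\]
We will work, first with $a=\frac18$ and then with $a=\frac1{16}$, in the slit annulus
\[
R=\{re^{i\theta}:a<r<2a,\ 0<\theta<2\pi\}.
\]
Its boundary consists of two circles and the slit $[a,2a]\subset E$. With $k=\pi/\log2$,
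define a barrier $h$ on $R$ and a constant $\delta\in(0,1)$ by
\[
h(re^{i\theta})=\sin\Big(k\log\frac ra\Big)\,\frac{\sinh k\theta}{\sinh2\pi k},
\qquad \delta=\frac{\sinh k}{\sinh 2\pi k}.
\]
The function $h$ is harmonic in $R$, satisfies $0<h<1$, and is strictly increasing in
$\theta$. It tends to $0$ at the two circles, and also as $\theta\to0$. Since $\pi/3>1$,
\begin{equation}\label{e:mid}
h(\sqrt2\,a\,e^{i\theta})>\delta\quad\text{for }\tfrac\pi3\le\theta<2\pi .
\end{equation}

We need two lemmas. The first supplies the path and its free side, and the second
is the upper bound on $u$.

\begin{lemma}\label{L:side}
Let $a\in\{\frac1{16},\frac18\}$, and let $f$ be continuous on $\ol B$ and harmonic in $D$.
Suppose that $f\le0$ on $K\cup E$, and that $f(x)>0$ for some $x\in U(a)$. Then there is a
path $\gamma$ in $\ol B$ from $x$ to $\pd B$ on which $f>0$. Moreover, let $G_+$ and $G_-$ be
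the components of $R\setminus\gamma$ which contain the two halves
$R\cap\{\theta\le\frac\pi3\}$ and $R\cap\{\theta\ge\frac{5\pi}3\}$ of $R\cap E$,
respectively. Then $G_+\ne G_-$, and at least one of them is disjoint from $K$.
\end{lemma}

\begin{proof}
Let $V$ be the component of $\{z\in\ol B:f(z)>0\}$ containing $x$. It is relatively open in
$\ol B$, hence polygonally connected. If it missed $\pd B$, it would be an open subset of
$D$ with $f=0$ on its boundary, contrary to the maximum principle. So $V$ contains a
polygonal path $\gamma$ from $x$ to $\pd B$, and this path misses $K\cup E$.

Continue $\gamma$ along $\pd B$ to $1$, then along the real axis to $a/2$, and then inside
$U(a)$ back to $x$. The resulting closed path misses $K$, $G_+$ and $G_-$, so its winding
number is constant on each of these three connected sets. The path runs along the slit
exactly once, so the values on $G_+$ and $G_-$ differ by $1$. Hence $G_+\neq G_-$, and $K$
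cannot meet both.
\end{proof}

Reflecting $K$, $u$, $v$ and $\gamma$ in the real axis preserves our hypotheses and
exchanges the roles of $G_+$ and $G_-$. So each time we use the lemma, we may choose which
of the two is disjoint from $K$.

\begin{lemma}[Carleson estimate]\label{L:carl}
If $u\le1$ on $E$, then $\delta u\le1$ on $U(\frac18)$.
\end{lemma}

\begin{proof}
If not, we apply Lemma \ref{L:side} with $a=\frac18$ and $f=\delta u-1$, and arrange that
$G_+\cap K=\emptyset$. Then $h-\delta u$ is harmonic in $G_+$. Since $G_+\ne G_-$ we have
$\theta<\frac{5\pi}3$ on $G_+$, so $h\to0$ as we approach $\pd R$ from within $G_+$. The rest
of $\pd G_+$ lies on $\gamma$, where $h<1<\delta u$. By the maximum principle,
$h\le\delta u$ in $G_+$. At the point $\sqrt2\,a\,e^{i\pi/3}\in G_+\cap E$ this gives
$h\le\delta$, contradicting \eqref{e:mid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
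Multiply $u$ and $v$ by constants so that $\max_Eu=\min_Ev=1$. Take $a=\frac1{16}$ and
$f=\delta u-\delta^{-1}v$. Using Lemma \ref{L:carl} for the last bound, we have
\begin{equation}\label{e:f}
f=0\ \text{ on }K,\qquad f\le\delta-\delta^{-1}<0\ \text{ on }E,\qquad
f\le1\ \text{ on }U(2a).
\end{equation}
We show that $f\le0$ on $U_0=U(a)$. Suppose not, let $\gamma$ be the path given by
Lemma \ref{L:side}, and this time arrange that $G_-\cap K=\emptyset$. Set
\[
m=\sup_{\gamma\cap R}h .
\]
The path crosses the circle $|z|=\sqrt2\,a$ outside $E$, so $m>\delta$ by \eqref{e:mid}.
The supremum is attained at a point $p\in\gamma\cap R$, because $\gamma$ is compact and
misses the slit, while $h$ tends to $0$ at the two circles.

Consider any $z\in R$ with $h(z)\ge m$, and the circular arc running anticlockwise from $z$
to the point $|z|$ of the slit. Between its endpoints $h>m$, so the open arc misses
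$\gamma$ and therefore lies in $G_-$. The point $z$ itself lies in $G_-\cup\gamma$. Thus the
whole arc misses $K$, and $z\in U(2a)$. In particular,
\begin{equation}\label{e:touch}
p\in U(2a),\qquad\text{and}\qquad h<m\ \text{ on }K\cap R .
\end{equation}

The function $g=f+h/m$ is harmonic in $\Omega=R\cap U(2a)$. A point of $\pd\Omega$ lies on
one of the two circles, on $K\cap R$, or on the slit. By \eqref{e:f} and \eqref{e:touch},
the upper limit of $g$ at such a point is at most
\[
\begin{array}{ll}
1+0&\text{on the circles},\\[2pt]
0+1&\text{on }K\cap R,\\[2pt]
(\delta-\delta^{-1})+m^{-1}<\delta\quad&\text{on the slit}.
\end{array}
\]
Hence $g\le1$ in $\Omega$. But $p\in\Omega$ and $g(p)=f(p)+1>1$, a contradiction.

So $f\le0$ on $U_0$. Undoing the normalization, we have shown that
\[
\frac{u(x)}{v(x)}\le\delta^{-2}\,\frac{\max_Eu}{\min_Ev}\quad\text{for }x\in U_0 .
\]
We multiply this by the corresponding bound for $v(y)/u(y)$, and use the Harnack inequality:
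\[
\frac{u(x)/v(x)}{u(y)/v(y)}\le\delta^{-4}\,\frac{\max_Eu}{\min_Eu}\,
\frac{\max_Ev}{\min_Ev}\le\delta^{-4}C_E^2\quad\text{for }x,y\in U_0 .
\]
The theorem follows with $C_0=2\delta^{-4}C_E^2$.
\end{proof}

\begin{remark}
{\rm The same proof gives the BHP on $U(\rho)$ for any $\rho\in(0,1)$, with a constant
depending only on $\rho$. One replaces the ratio $2$ of the radii by $\lambda=\rho^{-1/3}$,
takes $a\in\{\rho,\lambda\rho\}$ and $k=\pi/\log\lambda$, and lets $r$ range over
$[\rho,\lambda^2\rho]$ in the definition of $E$.}
\end{remark}

\begin{remark}
{\rm The examples in \cite[Section 2]{BK} show that the theorem fails if $d\ge3$, if $K$ is
allowed to be disconnected, or if $U_0$ is replaced by $D\cap B(0,\frac1{16})$. All three
hypotheses can be seen in Lemma \ref{L:side}: the first provides a winding number, the
second makes it constant on $K$, and the third lets us close the path without re-entering
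the annulus.}
\end{remark}

\section{The BHP for cones in dimension $d\ge2$}\label{S:cone}

Now let $d\ge2$, let $K$ be any compact subset of $\ol\bH_-$, and put $D=B\setminus K$.
Write $e_1=(1,0,\dots,0)$ and, for $\alpha\in(0,\pi/2)$,
\[
W_\alpha=\{z\in\bR^d:|z-z_1e_1|<z_1\tan\alpha\}.
\]
Under $\bP^x$ let $X$ be a Brownian motion started at $x$. We denote by $T_A$ and $\tau_A$
its hitting time of a set $A$ and its exit time from $A$, and put $\tau=\tau_D$. The two
functions to be compared are
\[
v(x)=\bP^x(X_\tau\in\pd D\setminus K),\qquad
u_\alpha(x)=\bP^x(X_\tau\in\pd D\cap W_\alpha).
\]

\begin{theorem}[{\cite[Theorem 3.1]{BK}}]\label{T:cone}
For all $x,y\in B(0,\frac12)\cap\bH_+$ we have
\[
\frac{u_\alpha(x)/u_\alpha(y)}{v(x)/v(y)}\le C,
\]
where $C$ depends only on $\alpha$ and $d$.
\end{theorem}

In \cite{BK} this is proved first on the $x_1$-axis, using the Poisson kernel and a
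symmetric lens, and is then transferred to other points by rescaling. A radial barrier deals with
every point directly.

\begin{proof}
As $u_\alpha\le v$, it suffices to show that $v(x)\le Cu_\alpha(x)$ for
$x\in B(0,\frac12)\cap\bH_+$. Let
\[
q=x+\tfrac15e_1,\qquad F=\ol{B(q,\tfrac1{10})},\qquad g(z)=(5|z-q|)^{-d}-1 .
\]
Since $\Delta|z|^{-d}=2d|z|^{-d-2}$, the function $g$ is subharmonic away from $q$. We have
$g(x)=0$, and $g=2^d-1$ on $\pd F$. On $K$ we have $|z-q|\ge\frac15$, so $g\le0$. On $\pd B$
we have $|z-q|\ge\frac3{10}$, so $g\le(\frac23)^d-1\le-\frac12$.

Put $\eta=\bP^x(T_F<\tau)$. Then $X_{T_F\wedge\tau}$ lies on $\pd B$ with probability at least
$v(x)-\eta$, and optional stopping gives
\[
0\le\bE^xg(X_{T_F\wedge\tau})\le(2^d-1)\eta-\tfrac12\big(v(x)-\eta\big).
\]
Thus $v(x)\le2^{d+1}\eta$.

The ball $F$ lies in the compact set $Q=\{z:|z|\le\frac45,\ z_1\ge\frac1{10}\}\subset B^+$.
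On $B^+$ we have $u_\alpha(z)\ge\bP^z(X_{\tau_{B^+}}\in W_\alpha)$. The right side is a
positive harmonic function which does not involve $K$, so its minimum over $Q$ is a constant
$c=c(\alpha,d)>0$. By the strong Markov property at $T_F$,
\[
u_\alpha(x)\ge c\,\eta\ge c\,2^{-d-1}v(x).\qedhere
\]
\end{proof}

\end{document}
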